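\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathsf d}
\newcommand{\tO}{\widetilde{\mathcal O}}
\newcommand{\loc}{\mathrm{loc},1}
\newcommand{\sym}{\mathbin{\triangle}}

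\title{Optimal Structure Learning of Local Fermionic Lindbladians\\ without Ancillary Modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a $k$-local fermionic Lindbladian on $m$ modes with unknown interaction graph, the best known parity-respecting learning protocol needs $m$ ancillary modes and a sample count proportional to $m^{\lfloor k/2\rfloor}$. We remove the ancillas, make the count linear in $m$ for every $k$, and determine the optimal rate. Let $\kappa$ be the ratio of the local interaction strength to the target error. At bounded coefficient degree, and up to logarithms, the optimal number of uninterrupted evolutions of a fresh system is $m\kappa^2$ for $k=2,3$ and $\min\{m\kappa^2+\kappa^4,\,m^2\kappa^2\}$ for $k\ge4$. The protocols use even preparations and measurements on the system alone, with a few rounds of classical adaptivity. The lower bounds allow arbitrary ancillas, measurements, evolution times and adaptivity. If two copies of the system can be probed jointly, $\tO(\kappa^4)\log m$ samples suffice, and we determine the optimal rate in that model too. The upper bounds extend to generators with weak coefficient tails.
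\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and related work}

To calibrate a fermionic simulator, one must find out which modes interact and how strongly. As an example, take a Fermi--Hubbard system with loss and dephasing that also has pair-hopping terms
\[
J_{xy}\,a_{x,\uparrow}^\dagger a_{x,\downarrow}^\dagger a_{y,\downarrow}a_{y,\uparrow}+\mathrm{h.c.}
\]
between unknown sites. Every term involves at most $k=4$ modes and every mode occurs in few terms, but the interaction graph is not known. We ask how many experiments are needed to recover the generator.

For qubits of bounded interaction degree, a number logarithmic in the system size suffices \cite{LTW,Arad,MBSR}. M\"obus, Stilck Fran\c{c}a and Rouz\'e \cite{MSR} gave the first general fermionic guarantees under parity superselection. With a known graph and three well-separated marker modes near every support, their count is logarithmic in $m$. Without a graph, they use $m$ ancillary modes and
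\begin{equation}\label{eq:previous}
\tO\bigl(m^{\lfloor k/2\rfloor}\,\bar\alpha^2\sd^2\eps^{-2}\bigr)\log\frac m\delta
\end{equation}
samples, where $\bar\alpha$ bounds the local strength and $\sd$ the approximate coefficient degree \cite[Theorem~7.2]{MSR}. They leave open whether the factor $m^{\lfloor k/2\rfloor}$ can be reduced. If superselection is ignored, the algorithm of Chen and Yu \cite{ChenYu} for arbitrary qubit Lindbladians applies after a Jordan--Wigner mapping and replaces this factor by $m^2$. We improve on both bounds.

Several of our tools have precedents. We keep the model and the thresholded inversion of \cite{MSR}, and we estimate derivatives by interpolation as in \cite{SF}. Ivashkov et al.\ \cite{Ivashkov} locate terms of a sparse qubit Lindbladian from the first two derivatives of its Pauli error rates; see also \cite{Sinha}. Their second-order test uses global strength and exactly vanishing rates. Ours must be local and must tolerate rates as large as $\eps^2$. Recovering local noise from a subgroup of observables is familiar from syndrome-based estimation \cite{Wagner}. Our $m^2$ protocol is a parity-respecting version of the coefficient stage of \cite{ChenYu}. Our two-copy protocol follows the idea of Bell sampling for magnitudes followed by targeted measurements \cite{HKP21,KGKB}.

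The lower bounds use the likelihood-ratio method for learning without quantum memory \cite{CCHL,CGY}. Related bounds are known for fermionic states \cite{KGKB,Koizumi} and for unstructured channels \cite{Caro,SKJ}. They do not apply directly here, because the learner chooses both the input and the evolution time, and the hard instances must be local generators of bounded degree.

\subsection{Parity-superselected experiments}

An operator is \emph{even} if it commutes with total fermion parity. Only even states and effects are physical, although jump operators may be odd. Two separate difficulties result. First, the action of the generator on odd operators cannot be observed. The ancillas and markers of \cite{MSR} address this, and we show that locality alone resolves it. Second, even monomials that share one Majorana anticommute, so few candidate interactions can be tested at once. We show that this has a real cost, which at fixed degree and accuracy is a factor $m$, whatever the value of $k\ge2$.

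\section{Main results}

\paragraph{Common assumptions and experimental access.}
We use the generator class and error measure of \cite[Theorem~7.2]{MSR}. After removing a coefficient tail of size $b$ per mode, at most $\sd$ coefficients involve any one mode. The error $\eps$ is the largest total coefficient error at a mode. A sample prepares a fresh system, evolves it once without control, and measures it. Put
\[
\kappa:=\bar\alpha\sd/\eps,\qquad q:=\min\{2,\lfloor k/2\rfloor\}.
\]
We write $\tO(X)$ for $\mathcal O_k(X\log^{C}(2X))$, with $C$ depending only on $k$.

\paragraph{Structure learning without ancillary modes.}
For $m\ge2k+1$, Theorem~\ref{thm:nonadaptive} gives a nonadaptive protocol with $\tO(m^q\kappa^2)\log(m/\delta)$ samples and no ancillas. Our main upper bound, Theorem~\ref{thm:adaptive}, uses $\mathcal O(\log\log\kappa)$ rounds of Gaussian experiments on blocks of bounded size and
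\[
\tO\Bigl(\kappa^4+m\,\sd^2\kappa^2\bigl(1+\kappa b/\eps\bigr)\Bigr)\log\frac m\delta
\]
samples. This is linear in $m$ for every $k$. In the pair-hopping example at fixed accuracy, it replaces $m^2$ by $m$. With joint access to two copies, $\tO(\kappa^4)\log(m/\delta)$ samples suffice (Theorem~\ref{thm:twocopy}).

\paragraph{Optimality.}
Fix $k\ge2$ and $\sd\ge5$, and let $b=0$. Up to logarithms, the optimal sample counts with one copy and with two copies per experiment are
\[
N_1^\star\asymp\kappa^2\min\{m^q,\ m+\kappa^2\},\qquad
N_2^\star\asymp\kappa^2\min\{m^q,\ \kappa^2\}
\]
(Corollary~\ref{cor:optimal}). Thus the dependence of \eqref{eq:previous} on $m$ and $\eps$ is optimal for $k=2,3$. For $k\ge4$, there are three one-copy regimes:
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $\kappa\le\sqrt m$ & $\sqrt m\le\kappa\le m$ & $\kappa\ge m$\\
\midrule
\cite{MSR}, with $m$ ancillary modes & $m^{\lfloor k/2\rfloor}\kappa^2$ & $m^{\lfloor k/2\rfloor}\kappa^2$ & $m^{\lfloor k/2\rfloor}\kappa^2$\\
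\cite{ChenYu}, without superselection & $m^2\kappa^2$ & $m^2\kappa^2$ & $m^2\kappa^2$\\
This work, upper and lower bound & $m\kappa^2$ & $\kappa^4$ & $m^2\kappa^2$\\
\bottomrule
\end{tabular}
\end{center}
In particular, the logarithmic qubit rate is impossible for fermions probed one copy at a time.

\paragraph{Consequences and method.}
The estimates can be fitted to a valid generator without further samples. For known graphs, separated markers can be replaced by a lower bound on the size of connected components (Corollary~\ref{cor:geometric}).

The main step is Proposition~\ref{prop:screen}. Roughly, it says that a large coefficient either shows up in the diagonal transfer curves, which are cheap to measure, or has a label made of just \emph{two} pieces, each drawn from a list of size proportional to $m$. A random grouping of the listed pieces brings two given ones together with probability of order $1/m$.

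\section{Preliminaries}

\subsection{Majorana basis and local generators}

Mode $j$ carries the Majorana operators $\gamma_{2j-1},\gamma_{2j}$. For a mode set $R$, let $\cM(R)$ be its set of Majorana labels. For $A\subseteq[2m]$, let $\supp A$ be the set of modes that carry a label of $A$. We call $A$ \emph{even} if $|A|$ is even, and \emph{local} if $1\le|\supp A|\le k$. The ordered products $\Gamma_A=i^{|A|(|A|-1)/2}\prod_{a\in A}\gamma_a$ are Hermitian unitaries, orthonormal for $2^{-m}\tr[X^\dagger Y]$. They satisfy
\begin{equation}\label{eq:products}
\Gamma_A\Gamma_B=\phi(A,B)\Gamma_{A\sym B},\qquad
\Gamma_A\Gamma_D=(-1)^{|A\cap D|}\Gamma_D\Gamma_A\quad(D\text{ even}),
\end{equation}
where $\phi(A,B)$ is a known phase.

The generator is a sum $\cL=\sum_e\cL_e$ over mode sets with $|e|\le k$, where
\begin{equation}\label{eq:gksl}
\cL_e(\rho)=-i[H_e,\rho]+\sum_{A,B}K^e_{A,B}\Bigl(\Gamma_A\rho\Gamma_B-\tfrac12\{\Gamma_B\Gamma_A,\rho\}\Bigr).
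\end{equation}
Here $H_e$ is even, Hermitian, traceless and supported on $e$. The matrix $K^e\succeq0$ is indexed by nonempty subsets of $\cM(e)$ and vanishes unless $|A|\equiv|B|\pmod2$. The coefficients to be learned are $x=(h,G)$, where $\sum_eH_e=\sum_Ah_A\Gamma_A$ and $G=\sum_eK^e$. In the expansion $\cL=\sum_{A,B}\chi_{A,B}\Gamma_A(\cdot)\Gamma_B$, one has $G_{A,B}=\chi_{A,B}$ for nonempty $A,B$, and $h_A=\frac i2(\chi_{A,\varnothing}-\chi_{\varnothing,A})$.

The support of an index $v=A$ or $v=(A,B)$ is $\supp A$ or $\supp(A\cup B)$. For any array indexed in this way, set
\[
\|x\|_{\loc}=\max_j\sum_{v:\,j\in\supp v}|x_v|,\qquad
\deg x=\max_j\#\{v:j\in\supp v,\ x_v\ne0\}.
\]

\begin{assumption}[Model]\label{ass:model}
We have $m\ge2k+1$. The learner is given $k$, $\delta\in(0,1/2]$, $0<\eps\le\bar\alpha$, $\sd\ge1$ and $0\le b\le\eps/4^{k+1}$. Some decomposition \eqref{eq:gksl} satisfies $\max_j\sum_{e\ni j}\|\cL_e\|_{2\to2}\le\bar\alpha$, in the induced Hilbert--Schmidt norm. Some unknown array $x^{\rm big}$ satisfies $\deg x^{\rm big}\le\sd$ and $\|x-x^{\rm big}\|_{\loc}\le b$.
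\end{assumption}

A protocol \emph{learns} $\cL$ if, with probability at least $1-\delta$, it returns real $\widehat h$ and Hermitian $\widehat G$ with $\|\widehat x-x\|_{\loc}\le\eps$ and $\deg\widehat x=\mathcal O_k(\sd)$. In the proofs of the upper bounds we rescale time so that $\bar\alpha=1$. The symbols $C,c$ denote positive constants that depend only on $k$.

\subsection{Coefficient bounds and reconstruction}

We use two results of \cite{MSR}. By their Lemma~3.2, the Hamiltonian, Kossakowski and $\chi$ coefficients of $\cL_e$ have total modulus at most $2\cdot4^k\|\cL_e\|_{2\to2}$. Hence
\begin{equation}\label{eq:strength}
\|x\|_{\loc}+\|\chi\|_{\loc}+\max_j\sum_{e\ni j}\tr K^e\le C.
\end{equation}
For the second result, let $|A|\equiv|B|\pmod 2$, let $R=\supp(A\cup B)$ have $1\le|R|\le k$, and define
\begin{equation}\label{eq:y}
y_{A,B}=\sum_{E\subseteq\cM(R^c)}s(A,B;E)\,\chi_{A\cup E,B\cup E},
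\qquad\text{where}\quad
\Gamma_{A\cup E}\Gamma_{B\cup E}=s(A,B;E)\Gamma_A\Gamma_B.
\end{equation}

\begin{lemma}[Thresholded inversion {\cite[Lemma~7.1]{MSR}}]\label{lem:msr}
From estimates of all $y_{A,B}$ to accuracy $\eta'>0$, one can compute real $\widehat h$ and Hermitian $\widehat G$ with $\|\widehat x-x\|_{\loc}\le9\cdot4^k\sd\eta'+2\cdot4^kb$ and $\deg\widehat x=\mathcal O_k(\sd+b/\eta')$.
\end{lemma}

For a nonempty label set $Z$, let $r(Z):=\sum_{A\supseteq Z}G_{A,A}$ be the total rate of errors that contain $Z$. By convention, $r(\varnothing):=1$.

\begin{lemma}[Local positivity]\label{lem:positivity}
If $X$ and $Y$ are not both empty, then $\sum_{A\supseteq X,\,B\supseteq Y}|G_{A,B}|\le C\sqrt{r(X)r(Y)}$.
\end{lemma}

\begin{proof}
Only terms with $e\supseteq\supp(X\cup Y)$ contribute. Put $r_e(X)=\sum_{A\supseteq X}K^e_{A,A}$. Since $K^e\succeq0$ has dimension at most $4^k$,
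\[
\sum_{A\supseteq X,\,B\supseteq Y}|K^e_{A,B}|\le4^k\sqrt{r_e(X)r_e(Y)}.
\]
Apply Cauchy--Schwarz to the sum over contributing $e$. We have $\sum_er_e(X)\le r(X)$ if $X\ne\varnothing$. If $X=\varnothing$, all these $e$ contain a fixed mode of $Y$, so $\sum_er_e(X)\le C$ by \eqref{eq:strength}. The same holds for $Y$.
\end{proof}

\section{Even interpolation and second-order screening}

\subsection{Transfer polynomials}

A function $g$ on the subsets of $[2m]$ has a Fourier expansion $g(D)=\sum_A\widehat g(A)(-1)^{|A\cap D|}$. Its degree is the largest $|A|$ with $\widehat g(A)\ne0$. Define $\partial_Zg:=2^{-|Z|}\sum_{D\subseteq Z}(-1)^{|D|}g(D)$. Checking on characters gives
\begin{equation}\label{eq:mobius}
\partial_Zg=\sum_{A\supseteq Z}\widehat g(A),\qquad
g(D)=\sum_{Z\subseteq D}(-2)^{|Z|}\partial_Zg.
\end{equation}
For each even $S$, define the \emph{transfer polynomial} $f_S$ by
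\[
\widehat f_S(A):=\phi(A,A\sym S)\,\chi_{A,A\sym S}.
\]
It has degree at most $2k$. By \eqref{eq:products},
\begin{equation}\label{eq:action}
\cL(\Gamma_D)=\Gamma_D\sum_Sf_S(D)\Gamma_S\qquad(D\text{ even}).
\end{equation}
A \emph{query} is a pair $(S,Z)$ with $S$ even and $S\cup Z$ local. There are $\mathcal O_k(m^k)$ queries. The \emph{marginal} of a query is $\mu(S,Z):=\partial_Zf_S$. In particular, $\mu(\varnothing,Z)=r(Z)$. For all other pairs $\partial_Zf_S=0$, by locality or, when $S=Z=\varnothing$, by trace preservation.

\begin{lemma}[Marginals suffice]\label{lem:marginals}
To learn $\cL$, it suffices to estimate all marginals to accuracy $\eta:=\eps/(18\cdot16^k\sd)=c/\kappa$.
\end{lemma}

\begin{proof}
Put $S=A\sym B$ in \eqref{eq:y}. Then $\phi(A\cup E,B\cup E)=s(A,B;E)\phi(A,B)$. Inclusion--exclusion gives
\[
\phi(A,B)\,y_{A,B}=\sum_{A':\,A'\cap\cM(R)=A}\widehat f_S(A')
=\sum_{A\subseteq Z\subseteq\cM(R)}(-1)^{|Z\setminus A|}\mu(S,Z).
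\]
The last sum has at most $4^k$ terms. Apply Lemma~\ref{lem:msr} with $\eta'=4^k\eta$.
\end{proof}

\subsection{Interpolation from even labels}

By \eqref{eq:action}, experiments see $f_S$ only at even sets. A polynomial of low degree is determined by these values.

\begin{lemma}[Even interpolation]\label{lem:interpolation}
Let $g$ have degree at most $n$. Let $V$ be a disjoint union of label sets $V_i$, each with more than $2n$ elements. Let $D$ be uniform among the subsets of $V$ that have even intersection with every $V_i$. For $A\subseteq V$ with $|A|\le n$, the Fourier coefficient at $A$ of the restriction of $g$ to subsets of $V$ is $\E[(-1)^{|A\cap D|}g(D)]$. Consequently, for $Z\subseteq V$,
\[
\partial_Zg=\E[\mathsf k_Z(D)g(D)],\qquad
\mathsf k_Z(D):=\sum_{Z\subseteq A\subseteq V,\ |A|\le n}(-1)^{|A\cap D|}.
\]
\end{lemma}

\begin{proof}
For $E\subseteq V$, the mean of $(-1)^{|E\cap D|}$ is one if $E$ is a union of sets $V_i$, and zero otherwise. If $|A|,|A'|\le n$, then $A\sym A'$ is such a union only when $A=A'$. The restriction has degree at most $n$, so the first claim follows. Now apply \eqref{eq:mobius} to the restriction.
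\end{proof}

\begin{remark}[The size condition is sharp]
Let $2\le m\le2k$, and split the modes into two nonempty sets of size at most $k$. Conjugations by the parities of these two sets agree on all even operators. The two corresponding dephasing generators therefore cannot be distinguished without ancillas.
\end{remark}

\subsection{Locating the large coefficients}

For a nonempty even set $T$ and a local set $Z$, define
\[
\nu_T:=\max_{Z'}|\partial_{Z'}f_T|,\qquad
\nu(Z):=\max_{T\supseteq Z}\nu_T,\qquad
\sigma(Z):=\max_{P\subseteq Z}r(P)\,r(Z\setminus P).
\]
We must find the sets $T$ for which $\nu_T$ is large. Put $w_T:=\sum_{A\sym B=T}|G_{A,B}|$. By \eqref{eq:gksl},
\begin{equation}\label{eq:split}
f_T(D)=ih_T\bigl(1-(-1)^{|T\cap D|}\bigr)+g_T(D),\qquad
\sum_A|\widehat g_T(A)|\le2w_T.
\end{equation}
In particular, $\nu_T\le\sum_A|\widehat f_T(A)|\le2|h_T|+2w_T\le C$.

Hamiltonian terms enter the diagonal transfer curves at second order. Applying \eqref{eq:action} twice gives, for even $D$,
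\begin{equation}\label{eq:second}
2^{-m}\tr[\Gamma_D\cL^2(\Gamma_D)]=f_\varnothing(D)^2+F(D),\qquad
F(D):=\sum_{T\ne\varnothing}f_T(D)f_T(D\sym T).
\end{equation}
The polynomial $F$ has degree at most $4k$. For local $Z$, set $u(Z):=|\partial_ZF|$.

\begin{lemma}[Local summability]\label{lem:summable}
As functions on local sets, $r$, $\nu$ and $u$ have $\|\cdot\|_{\loc}\le C$. Moreover,
\begin{equation}\label{eq:dominate}
r(Z)+\nu(Z)\le2\sum_{v:\,\supp v\supseteq\supp Z}|x_v|.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:dominate} follows from the definition of $r$ and from $\nu_T\le2|h_T|+2w_T$. Each index $v$ occurs there for at most $4^k$ sets $Z$, so \eqref{eq:strength} bounds $r$ and $\nu$. For $u$, fix a label $a$. If $a\in A\sym A'$, then $a$ lies in $A$ or in $A'$. Hence
\[
\sum_{Z\ni a}u(Z)\le2^{4k}\sum_{A\ni a}|\widehat F(A)|
\le2^{4k+1}\sum_{T\ne\varnothing}\Bigl(\sum_{A\ni a}|\widehat f_T(A)|\Bigr)\Bigl(\sum_{A'}|\widehat f_T(A')|\Bigr)\le C.\qedhere
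\]
\end{proof}

\begin{proposition}[Screening inequality]\label{prop:screen}
For every even local set $S$,
\[
\nu_S^2\le C\Bigl(u(S)+\sigma(S)+\sqrt{r(S)}\max_{\varnothing\ne P\subsetneq S}\nu(P)\sqrt{r(S\setminus P)}\Bigr).
\]
\end{proposition}

\begin{proof}
If $A\sym B\supseteq S$, then $S$ splits into a part contained in $A$ and a part contained in $B$. Lemma~\ref{lem:positivity} therefore gives
\begin{equation}\label{eq:w}
\sum_{T\supseteq S}w_T\le C\sqrt{\sigma(S)}.
\end{equation}
Since $\nu_S\le2|h_S|+2w_S$, it remains to bound $h_S^2$.

Restrict $D\mapsto f_T(D)$ and $D\mapsto f_T(D\sym T)$ to subsets of $S$. Their Fourier coefficients at $X\subseteq S$ are
\[
a_T(X)=\sum_{A\cap S=X}\widehat f_T(A),\qquad
a'_T(X)=\sum_{A\cap S=X}(-1)^{|A\cap T|}\widehat f_T(A).
\]
The quantity $\partial_SF$ is the top Fourier coefficient of the restriction of $F$. Thus
\begin{equation}\label{eq:expand}
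\partial_SF=\sum_{X,Y\subseteq S}\ \sum_{\substack{T\ne\varnothing\\T\cap S=X\sym Y}}a_T(X)\,a'_T(S\setminus X).
\end{equation}
Fix $X$ and $Y$. The first factor involves only coefficients $\chi_{A,B}$ with $(A\cap S,B\cap S)=(X,Y)$. We say that it has \emph{type} $(X,Y)$. The second factor has type $(S\setminus X,S\setminus Y)$.

We use two bounds. If both entries of a type $(X',Y')$ are nonempty, only Kossakowski coefficients occur. By Lemma~\ref{lem:positivity}, the moduli of the factors of that type then sum over $T$ to at most $C\sqrt{r(X')r(Y')}$. Also, each factor is an average of values $\pm f_T(D)$ with $|D|\le4k$. By \eqref{eq:mobius}, its modulus is at most $3^{4k}\nu_T\le C$. There are four cases.

\emph{(i) Neither $X$ nor $Y$ lies in $\{\varnothing,S\}$.} The first bound applies to both factors. The inner sum in \eqref{eq:expand} has modulus at most
\[
C\sqrt{r(X)r(Y)r(S\setminus X)r(S\setminus Y)}\le C\sigma(S).
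\]

\emph{(ii) $X=Y\in\{\varnothing,S\}$.} One factor has type $(S,S)$ and the other is bounded by $C$. The inner sum has modulus at most $Cr(S)\le C\sigma(S)$.

\emph{(iii) Exactly one of $X,Y$ lies in $\{\varnothing,S\}$.} Then $P=X\sym Y$ is a nonempty proper subset of $S$, and $T\supseteq P$. One factor has type $(S,S\setminus P)$ or $(S\setminus P,S)$. The other has modulus at most $C\nu(P)$. The inner sum has modulus at most $C\nu(P)\sqrt{r(S)r(S\setminus P)}$.

\emph{(iv) $\{X,Y\}=\{\varnothing,S\}$.} Now $T\supseteq S$. By \eqref{eq:split} and because $|T|$ is even, $a_T(\varnothing)$ and $a'_T(\varnothing)$ are within $2w_T$ of $ih_T$. Likewise, $a_T(S)$ and $a'_T(S)$ are within $2w_T$ of $-ih_T$. The two products for this $T$ have total real part at least
\[
2h_T^2-8|h_T|w_T-8w_T^2\ge h_T^2-24w_T^2.
\]
By \eqref{eq:w}, the sum over $T\supseteq S$ is at least $h_S^2-C\sigma(S)$.

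There are at most $16^k$ pairs $(X,Y)$. Taking real parts in \eqref{eq:expand} proves the claim.
\end{proof}

\section{Even short-time experiments and random layouts}

\subsection{Experimental access and block estimators}

\begin{assumption}[Experimental access]\label{ass:access}
A sample prepares an even state of a fresh system, applies $e^{t\cL}$ once with $t\le(4k\bar\alpha)^{-1}$, and performs an even measurement. No ancillas are used. A \emph{round} is a batch of samples whose settings are drawn in advance, possibly using the outcomes of earlier rounds. As in \cite{MSR}, routing costs are not counted.
\end{assumption}

A \emph{block} is a set of between $2k+1$ and $9k^2$ modes, and a \emph{layout} is a family of disjoint blocks. A layout \emph{covers} the query $(S,Z)$ if its blocks contain $\supp(S\cup Z)$ and $S$ has an even number of labels in every block.

A \emph{Gaussian sample} for a layout is taken as follows. On each block, draw two independent uniform perfect matchings of its Majorana labels. Prepare a joint eigenstate of the bilinears $i\gamma_a\gamma_{a'}$ of the first matching, with independent uniform eigenvalues. Leave all other modes maximally mixed. After the evolution, measure the bilinears of the second matching.

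\begin{lemma}[Block estimators]\label{lem:estimator}
Let $0<\xi\le1$. Suppose that a random layout covers each query in a given family with probability at least $p$. Then one round of $\tO(p^{-1}\xi^{-2})\log(m/\delta)$ Gaussian samples estimates all their marginals to accuracy $\xi$, with probability at least $1-\delta$. If $m\ge4k+1$, one round of $\tO(\xi^{-2})\log(m/\delta)$ Gaussian samples does the same for $r(Z)$ and $u(Z)$ at all local sets $Z$.
\end{lemma}

\begin{proof}
Define the transfer curves $M_{D',D}(t):=2^{-m}\tr[\Gamma_{D'}e^{t\cL}(\Gamma_D)]$. Fix a layout that covers $(S,Z)$. Let $V$ consist of the labels of the blocks that meet $\supp(S\cup Z)$, so that $|V|\le C$. Let $D\subseteq V$ be even on each block. Then so is $D'=D\sym S$.

With a known probability of at least $c$, the set $D$ is a union of input pairs and $D'$ is a union of output pairs. On this event the input $\rho$ has a definite eigenvalue $s_D$ for $\Gamma_D$, and the measurement gives a value $o_{D'}$ for $\Gamma_{D'}$. Averaging over the input eigenvalues gives $\E[s_D\rho]=2^{-m}\Gamma_D$. Take $s_Do_{D'}$ divided by the probability of the event, and take zero off the event. This is an unbiased estimator of $M_{D',D}(t)$ of modulus at most $C$.

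Each block has more than $4k$ labels. Equation~\eqref{eq:action} and Lemma~\ref{lem:interpolation} give
\[
\mu(S,Z)=\E_D\Bigl[\mathsf k_Z(D)\,\overline{\phi(D,S)}\,M'_{D\sym S,D}(0)\Bigr].
\]
In each sample, draw a fresh layout and a uniform time from the grid of Lemma~\ref{lem:derivative}. Weighting by the coefficients in that lemma gives, for every covered query, a statistic with bias at most $\xi/2$ and modulus at most $C\log^C(2/\xi)$. Conditional on the layouts, Hoeffding's inequality shows that $\tO(\xi^{-2})\log(m/\delta)$ covering samples suffice for all queries. A Chernoff bound supplies this many per query at the stated total cost.

For the second claim, fix a partition into blocks of at least $4k+1$ modes. It covers every query $(\varnothing,Z)$, which gives $r$. Its blocks have more than $8k$ labels, so Lemma~\ref{lem:interpolation} also applies to $f_\varnothing^2+F$. By \eqref{eq:second}, the same procedure with $M''_{D,D}(0)$ estimates $\partial_Z(f_\varnothing^2+F)$. By \eqref{eq:mobius}, the estimates of $r$ determine the bounded values $f_\varnothing(D)$, $D\subseteq Z$, and hence $\partial_Z(f_\varnothing^2)$, to accuracy $C\xi$. Subtract, and decrease $\xi$ by a constant factor.
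\end{proof}

\subsection{Weighted random layouts}

\begin{lemma}[Weighted layouts]\label{lem:layout}
Let $\omega\ge0$ be a known function on local sets, with $\|\omega\|_{\loc}\le C_0$ for a constant $C_0$ depending only on $k$. One can sample a partition of all modes into blocks with the following properties, for all local $Z,Z'$.
\begin{enumerate}
\item[(a)] $\supp Z$ lies in one block with probability at least $c\,\omega(Z)$.
\item[(b)] $\supp(Z\cup Z')$ lies in one block with probability at least $c\,\omega(Z)\omega(Z')/m$.
\item[(c)] If $\omega=0$, each query is covered with probability at least $(5m)^{-\lfloor k/2\rfloor}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Select each nonempty mode set $I$ independently with probability
\[
\pi(I):=\frac1{4k2^kC_0}\sum_{Z:\,\supp Z\supseteq I}\omega(Z).
\]
Then $\sum_{I\ni j}\pi(I)\le1/(4k)$ for each mode $j$. Keep a selected set if it meets no other selected set. The kept sets, together with the remaining modes as singletons, partition $[m]$ into \emph{cells} of size at most $k$. Order the cells uniformly at random and cut the list into runs of $4k+1$ cells, merging the remainder into the last run. The runs form the blocks. If there are fewer than $4k+1$ cells, use a single block.

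Given that $I$ is selected, it is kept with probability at least $1/2$, by a union bound. This proves (a). The same bound holds for keeping both of two disjoint selected sets, since they contain at most $2k$ modes. Two given cells fall in the same run with probability at least $1/m$. Taking $I=\supp Z$ and $I'=\supp Z'\setminus I$ proves (b). If $I'$ is empty, use (a) instead.

For (c), the number of modes that carry exactly one label of $S$ is an even number $2s\le k$. Split these modes into $s$ pairs. The query is covered if each pair lies in one run. With one block this is certain. Otherwise $m\ge8k+2$, and the runs contain at least $m/3$ disjoint pairs of positions. The probability is then at least $m^{-2s}\prod_{i<s}(m/3-i)\ge(5m)^{-s}$.
\end{proof}

\section{All-to-all structure learning without ancillary modes}

\subsection{Learning with one copy}

\begin{theorem}[Nonadaptive learning]\label{thm:nonadaptive}
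Under Assumptions~\ref{ass:model} and~\ref{ass:access}, one round of
\[
\tO\bigl(m^{\lfloor k/2\rfloor}\kappa^2\bigr)\log\frac m\delta
\]
Gaussian samples learns $\cL$. If even Clifford operations on the whole system are available, one round of $\tO(m^2\kappa^2)\log(m/\delta)$ samples also suffices.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:layout}(c), \ref{lem:estimator} and~\ref{lem:marginals}. The second claim is proved in Appendix~\ref{app:clifford}.
\end{proof}

\begin{theorem}[Learning with linear dependence on the number of modes]\label{thm:adaptive}
Under Assumptions~\ref{ass:model} and~\ref{ass:access}, a protocol with $\mathcal O_k(\log\log(4\kappa))$ rounds learns $\cL$ from
\[
N=\tO\Bigl(\kappa^4+m\,\sd^2\kappa^2\bigl(1+\kappa b/\eps\bigr)\Bigr)\log\frac m\delta
\]
Gaussian samples. Its classical cost is polynomial in $m$ and $N$.
\end{theorem}

\begin{proof}
If $m\le4k$, use Theorem~\ref{thm:nonadaptive}. Otherwise take $\eta$ from Lemma~\ref{lem:marginals} and put $\xi=c_0\eta^2$, with a small constant $c_0\le1$ fixed below. We divide the failure probability equally among the rounds and work on the event that all estimates are accurate.

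\emph{Screening.} By Lemma~\ref{lem:estimator}, $\tO(\eta^{-4})\log(m/\delta)$ samples estimate $r$ and $u$ to accuracy $\xi$. This already gives the marginals $\mu(\varnothing,Z)$. Subtracting $\xi$ from the real part of each estimate and truncating at zero, we obtain nonnegative functions with
\[
\widetilde r\le r\le\widetilde r+2\xi,\qquad\widetilde u\le u\le\widetilde u+2\xi.
\]

\emph{Candidates.} Each later round starts from a number $U\ge\eta$ and from values $\widetilde\nu_S\ge0$ with
\begin{equation}\label{eq:invariant}
\widetilde\nu_S\le\nu_S\le\widetilde\nu_S+U\qquad\text{for all even local }S.
\end{equation}
Initially $\widetilde\nu_S=0$ and $U$ is a constant. Put $\widetilde\nu(Z)=\max_{T\supseteq Z}\widetilde\nu_T$ and $\lambda(Z)=\widetilde r(Z)+\widetilde\nu(Z)$. Then $\lambda\le r+\nu\le C$. Call an even local set $S$ a \emph{candidate} if
\begin{equation}\label{eq:candidate}
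\widetilde r(S)+\widetilde u(S)\ge\xi,\qquad\text{or}\qquad
\lambda(P)\lambda(S\setminus P)\ge\xi\ \text{ for some }\varnothing\ne P\subsetneq S.
\end{equation}
Suppose that $S$ is not a candidate. Then $r(S),u(S)\le3\xi$ and $\sigma(S)\le C\xi$. For $\varnothing\ne P\subsetneq S$,
\[
\nu(P)\sqrt{r(S\setminus P)}\le\widetilde\nu(P)\sqrt{\widetilde r(S\setminus P)+2\xi}+CU\le C\bigl(\sqrt\xi+U\bigr).
\]
Proposition~\ref{prop:screen} gives $\nu_S^2\le C(\xi+\sqrt\xi\,U)\le C\sqrt{c_0}\,\eta U$, with constants independent of the round and of $c_0$. Fix $c_0$ so that
\begin{equation}\label{eq:noncandidate}
\nu_S\le\tfrac12\sqrt{\eta U}\qquad\text{for every noncandidate }S.
\end{equation}

\emph{Measuring the candidates.} Use the weights
\[
\omega(Z):=\widetilde r(Z)+\widetilde u(Z)+\min\{\lambda(Z)/b,\ 1/\sd\}.
\]
For $b=0$, read $\lambda(Z)/b$ as $\infty$ if $\lambda(Z)>0$ and as $0$ otherwise. We check that $\|\omega\|_{\loc}\le C$. Lemma~\ref{lem:summable} handles the first two terms. For the third, fix a mode. At most $4^k\sd$ sets $Z$ through this mode are supported within the support of a nonzero entry of $x^{\rm big}$. Each contributes at most $1/\sd$. By \eqref{eq:dominate}, the values $\lambda(Z)$ of the other sets through this mode sum to at most $2\cdot4^kb$. This proves the bound. If inaccurate estimates violate it, the protocol stops.

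Draw layouts from Lemma~\ref{lem:layout}. A query $(S,Z)$ is covered whenever $\supp S$ lies in one block. For a candidate of the first kind, this has probability at least $c\xi$. For one of the second kind, both $\lambda(P)$ and $\lambda(S\setminus P)$ are at least $c\xi$. Since $b\le1\le\sd$,
\[
\omega(P)\,\omega(S\setminus P)\ge c\min\Bigl\{\frac1{\sd^2},\ \frac{\xi}{b\,\sd}\Bigr\}.
\]
Every query with a candidate $S$ is therefore covered with probability at least $p$, where
\[
p^{-1}\le C\Bigl(\xi^{-1}+m\bigl(\sd^2+b\,\sd/\xi\bigr)\Bigr)\le C\Bigl(\kappa^2+m\,\sd^2(1+\kappa b/\eps)\Bigr).
\]
Lemma~\ref{lem:estimator} estimates all these marginals to accuracy $\eta/2$ with $\tO(p^{-1}\eta^{-2})\log(m/\delta)$ samples.

\emph{Iteration.} For a candidate $S$, let the new $\widetilde\nu_S$ be the largest modulus of its estimated marginals minus $\eta/2$, truncated at zero. For a noncandidate, set $\widetilde\nu_S=0$. By \eqref{eq:noncandidate}, the invariant \eqref{eq:invariant} now holds with $\sqrt{\eta U}$ in place of $U$. Each round thus halves $\log(U/\eta)$, and $U\le4\eta$ after $\mathcal O_k(\log\log(4\kappa))$ rounds.

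Run one more round. Its noncandidates have $\nu_S\le\eta$, so their marginals can be estimated by zero. All marginals are now known to accuracy $\eta$, and Lemma~\ref{lem:marginals} applies. Each sample and each round requires a bounded number of operations per query, up to logarithms, which gives the classical cost.
\end{proof}

\subsection{Learning with two copies}

A \emph{two-copy sample} prepares a joint even state of two copies of the system, evolves each copy once, and measures them jointly. Only classical data pass between samples.

\begin{theorem}[Logarithmic sample count with two copies]\label{thm:twocopy}
Under Assumption~\ref{ass:model}, two rounds with a total of $\tO(\kappa^4)\log(m/\delta)$ two-copy samples learn $\cL$. The operations are Gaussian, and no further modes are used.
\end{theorem}

\begin{proof}
Mark the second copy by primes. In the first round, prepare a joint eigenstate of the bilinears $i\gamma_a\gamma'_a$, $a\in[2m]$, with independent uniform eigenvalues. Evolve both copies for time $t$ and measure the same bilinears. For even $D_1,D_2$, the operators $\Gamma_{D_i}\Gamma'_{D_i}$ are products of these bilinears, up to known signs. Multiply the input value for $D_1$ by the output value for $D_2$. This sign has mean
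\[
4^{-m}\tr\bigl[\Gamma_{D_2}\Gamma'_{D_2}\,e^{t\cL}(\Gamma_{D_1})\,e^{t\cL'}(\Gamma'_{D_1})\bigr]=M_{D_2,D_1}(t)^2.
\]
It is a transfer curve of the doubled generator, which has the same locality and strength as $\cL$. For $D_2=D_1\sym S$ and $S\ne\varnothing$, the real curve $M_{D_2,D_1}$ vanishes at zero. The second derivative of its square at zero is therefore $2|f_S(D_1)|^2$.

Put $\nu_S^*:=\max\{|f_S(D)|:D\text{ even},\ |D|\le4k+2\}$. Lemma~\ref{lem:interpolation}, applied to one block of $2k+1$ modes, gives $\nu_S\le C\nu_S^*$. Also $\nu_S^*\le\sum_A|\widehat f_S(A)|$, so $\|\nu^*\|_{\loc}\le C$. Let $\xi=c_0\eta^2$. Only $m^{\mathcal O(k)}$ curves are involved. By Lemma~\ref{lem:derivative} and Hoeffding's inequality, $\tO(\xi^{-2})\log(m/\delta)$ samples give values $\omega(S)\ge0$ with
\[
\omega(S)^2\le(\nu_S^*)^2\le\omega(S)^2+2\xi.
\]
If $\omega(S)<\sqrt\xi$, then $\nu_S\le\eta$ for small $c_0$, and we estimate the marginals of $S$ by zero. Set $\omega=0$ on odd sets. By Lemma~\ref{lem:layout}(a), all other queries are covered with probability at least $c\eta$. A second round of $\tO(\eta^{-3})\log(m/\delta)$ Gaussian samples estimates their marginals. Lemma~\ref{lem:marginals} finishes the proof.
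\end{proof}

\subsection{Optimality and consequences}

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $k\ge2$, $m\ge2k+1$ and $\kappa_0:=\bar\alpha/\eps\ge40$. Consider a protocol that, with probability at least $2/3$, estimates all Hamiltonian coefficients to entrywise error $\eps$ for every $k$-local generator of strength at most $\bar\alpha$ and degree at most $5$. It may use arbitrary reference systems, states, measurements, evolution times and classical adaptivity. Its worst-case number of samples is at least
\[
c\,\kappa_0^2\min\{m^q,\ m+\kappa_0^2\}\ \text{ with one copy},\qquad
c\,\kappa_0^2\min\{m^q,\ \kappa_0^2\}\ \text{ with two copies},
\]
where $c>0$ is an absolute constant.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:lower}.
\end{proof}

\begin{corollary}[Optimal rates]\label{cor:optimal}
Fix $k\ge2$, $\sd\ge5$ and $\delta=1/3$. Under Assumption~\ref{ass:model}, suppose that $\eps\le\bar\alpha/40$ and $b\le\eps^2/\bar\alpha$. Then both bounds of Theorem~\ref{thm:lower} are attained without ancillas, up to factors polylogarithmic in $m\kappa$.
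\end{corollary}

\begin{proof}
Here $\kappa b/\eps\le\sd$. With one copy, take the better of Theorems~\ref{thm:nonadaptive} and~\ref{thm:adaptive}. With two, take the better of Theorems~\ref{thm:nonadaptive} and~\ref{thm:twocopy}.
\end{proof}

The convex fit of \cite[Corollary~7.3]{MSR} uses only the estimate $\widehat x$. Applied to the output of any of our protocols, it returns a valid $k$-local generator with local error at most $3\eps$. Even interpolation also applies when the graph is known.

\begin{corollary}[Geometric learning without separated markers]\label{cor:geometric}
Let $\cL$ have strength at most $\bar\alpha$ and bounded range on a known graph of bounded degree, in which every connected component has at least $2k+1$ modes. For $\eps\le\bar\alpha$, one round of $\tO(\bar\alpha^2\eps^{-2})\log(m/\delta)$ Gaussian samples on blocks of bounded diameter estimates all coefficients to entrywise error $\eps$, with probability at least $1-\delta$. The constants may depend on the range and the graph degree.
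\end{corollary}

\begin{proof}
Enlarge each allowed support to a block of $2k+1$ modes by adding neighbors. Each block meets boundedly many others, so the blocks split into boundedly many layouts. A uniformly chosen layout covers each geometrically allowed query with constant probability, and all other marginals vanish. The geometry bounds $\deg x$, so Lemmas~\ref{lem:estimator} and~\ref{lem:marginals} apply with constant $\sd$ and $b=0$.
\end{proof}

\section{Discussion}

Superselection costs only constant and logarithmic factors in this problem, since our protocols respect it and our lower bounds do not assume it. The polynomial dependence on $m$ comes from anticommutation. At fixed degree and accuracy, it is linear with one copy and disappears with two.

The bounds match at fixed $\sd$ and for tails $b\le\eps^2/\bar\alpha$. For the largest tails allowed by Assumption~\ref{ass:model}, the term linear in $m$ in Theorem~\ref{thm:adaptive} has an extra factor $\kappa$, and we do not know whether it is needed. The optimal dependence on $\sd$ is also open, as is the need for adaptivity when $k\ge4$. Theorem~\ref{thm:lower} does not cover control during the evolution or joint measurements on many copies. In the latter setting, dimension-free shadow tomography \cite{JHL,GPSTW} can be applied to Choi states, at the price of ancillas and a quantum memory for a growing number of copies.

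\appendix

\section{Sample lower bounds}\label{app:lower}

In this appendix all constants are absolute. We write sums over outcomes, to be read as integrals for continuous measurements. A copy that evolves for zero time counts as part of the reference, so all evolution times are positive.

\subsection{Adaptive testing}

The next lemma is a form of the subadditivity of Hellinger distance; compare \cite{Jayram}.

\begin{lemma}\label{lem:testing}
Let $S$ be uniform on a finite set. Suppose that for every allowed experiment, the outcome laws $P_0$ under $\cL_0$ and $P_S$ under $\cL_S$ satisfy $\E_S\,\chi^2(P_S\|P_0)\le\beta$. An adaptive protocol that distinguishes $\cL_0$ from every $\cL_S$, with success probability at least $2/3$ in each case, needs $N\ge1/(216\beta)$ experiments.
\end{lemma}

\begin{proof}
Fix $S$. For the $i$th experiment, put $\mathsf h_i=1-\sum_y\sqrt{P_0(y)P_S(y)}\le\frac12\chi^2(P_S\|P_0)$. This number is determined before the experiment is run. Modify the protocol so that it halts just before $\sum_i\mathsf h_i$ would exceed $1/72$. By backward induction, the two laws of the modified transcript have Bhattacharyya coefficient at least $1-1/72$. Their total variation distance is therefore at most $1/6$.

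The event that the protocol does not halt and answers $\cL_0$ has probability at most $1/3$ under $\cL_S$. It thus has probability at most $1/2$ under $\cL_0$. Hence the protocol halts with probability at least $1/6$ under $\cL_0$, and $\E_0\sum_i\mathsf h_i\ge1/432$. Averaging over $S$ gives $N\beta/2\ge1/432$.
\end{proof}

\subsection{Two hard families}

Rescale time so that $\bar\alpha=10$, and put $\theta=3\eps=30/\kappa_0\le3/4$. Let $\cU_a(\rho)=\gamma_a\rho\gamma_a$. These maps are commuting involutions. Define
\[
\cL_0=\sum_{a\in[2m]}(\cU_a-1),\qquad\cL_S=\cL_0+\cE_S,
\]
where $\cE_S$ ranges over one of two families:
\begin{align*}
\text{(I)}\quad&\cE_S(\rho)=-i\theta[\Gamma_S,\rho]+\theta(\gamma_a\rho\gamma_{a'}+\gamma_{a'}\rho\gamma_a),&&S=\{a<a'\},\\
\text{(II)}\quad&\cE_S(\rho)=-i\theta[\Gamma_S,\rho],&&|S|=4.
\end{align*}
Family (I) is a one-way coupling, obtained by balancing coherent and dissipative terms as in \cite{MC}. Together with $\cU_a+\cU_{a'}-2$, it forms a $2$-local term with Kossakowski block $\bigl(\begin{smallmatrix}1&\theta\\\theta&1\end{smallmatrix}\bigr)\succeq0$. Family (II) is $4$-local. All these generators have degree at most $5$ and strength at most $6+4\theta\le10$. Since $h_S=3\eps$, a protocol as in Theorem~\ref{thm:lower} distinguishes $\cL_0$ from each $\cL_S$.

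Fix $t>0$. Put $p=(1-e^{-2t})/2$ and $\mathsf v=p(1-p)=\frac12e^{-2t}\sinh2t$. Then $e^{t(\cU_a-1)}=(1-p)+p\,\cU_a$ and $te^{-2t}\le\mathsf v$. For $A\subseteq S$, write $p_A=p^{|A|}(1-p)^{|S|-|A|}$. The maps $\cU_a$ with $a\notin S$ commute with $\cE_S$. With $\Sigma=\sum_{a\in S}\cU_a$, it therefore suffices to study
\[
e^{t(\Sigma-|S|+\cE_S)}-e^{t(\Sigma-|S|)}=:\sum_{A,B\subseteq S}\Delta_{A,B}\,\Gamma_A(\cdot)\Gamma_B.
\]

\begin{lemma}\label{lem:delta}
In family (I), $\Delta_{A,B}=0$ unless $B=S\setminus A$, and $|\Delta_{A,S\setminus A}|\le\theta\mathsf v$. In family (II), the only nonzero off-diagonal entries are $\Delta_{S,\varnothing}$ and $\Delta_{\varnothing,S}$. They have modulus at most $\theta\mathsf v$, and $|\Delta_{A,A}|\le C\theta^2\mathsf v^2$ for all $A$.
\end{lemma}

\begin{proof}
Let $\cR(\rho)=\rho\Gamma_S$. This involution anticommutes with $\cU_a$ for each $a\in S$.

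In family (I), expanding the product shows that $\cE_S=i\theta\cR(1-\cU_a)(1+\cU_{a'})$. Hence $\cE_S^2=0$ and $\Sigma\cE_S=\cE_S\Sigma=0$. The difference of exponentials equals $te^{-2t}\cE_S$, which gives the claim.

In family (II), let $\cQ=\frac12(1-\prod_{a\in S}\cU_a)$. This projector commutes with $\cR$, and $\cE_S=2i\theta\cR\cQ$. On its range, $\Sigma^2=4$, $\cE_S^2=-4\theta^2$, and $\Sigma$ anticommutes with $\cE_S$. With $\zeta=\sqrt{1-\theta^2}$, the difference of exponentials is therefore
\[
e^{-4t}\Bigl[\frac{\sinh2\zeta t}{2\zeta}\,\cE_S+(\cosh2\zeta t-\cosh2t)\,\cQ+\Bigl(\frac{\sinh2\zeta t}{2\zeta}-\frac{\sinh2t}2\Bigr)\Sigma\cQ\Bigr].
\]
Only the first term is off-diagonal, and $e^{-4t}\sinh(2\zeta t)/(2\zeta)\le\mathsf v$. The mean value theorem in $\zeta^2$ gives $0\le\cosh2t-\cosh2\zeta t\le\theta^2t\sinh2t$. Integrating in $t$ bounds the last parenthesis by the same quantity in modulus. Finally, $e^{-4t}t\sinh2t\le2\mathsf v^2$.
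\end{proof}

\subsection{Likelihood ratios}

View the operator algebra as a Hilbert space with orthonormal basis $|\Gamma_A\rangle$. It is the Fock space of $2m$ fermions, with creation operators
\[
\mathsf c_a^\dagger|\Gamma_A\rangle=\mathbf 1_{\{a\notin A\}}|\gamma_a\Gamma_A\rangle
\]
and number operator $\mathsf N|\Gamma_A\rangle=|A|\,|\Gamma_A\rangle$. Represent the map $X(\cdot)Y^\dagger$ by $|X\rangle\langle Y|$, and extend linearly. Let $J_0$ and $J_S$ represent $e^{t\cL_0}$ and $e^{t\cL_S}$. Then $J_0$ is diagonal and positive definite, and it describes independent occupations with probability $p$. Moreover,
\[
O_S:=J_0^{-1/2}(J_S-J_0)J_0^{-1/2}=\sum_{A,B\subseteq S}\frac{\Delta_{A,B}}{\sqrt{p_Ap_B}}\,\mathsf E_{A,B},
\qquad
\mathsf E_{A,B}:=\sum_{E\subseteq S^c}|\Gamma_A\Gamma_E\rangle\langle\Gamma_B\Gamma_E|.
\]
Up to a phase, $\mathsf E_{A,S\setminus A}=\prod_{a\in A}\mathsf c_a^\dagger\prod_{a\in S\setminus A}\mathsf c_a$.

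Consider a one-copy experiment with system--reference input $\varrho$ and effects $M_y$. Define $T_y\succeq0$ by $\langle Y|T_y|X\rangle=\tr[M_yX\varrho Y^\dagger]$. Then $P_0(y)=\tr[T_yJ_0]$ and $P_S(y)=\tr[T_yJ_S]$. Omitting outcomes with $T_y=0$, define the states $\tau_y=J_0^{1/2}T_yJ_0^{1/2}/P_0(y)$. We obtain
\begin{equation}\label{eq:chi2}
\chi^2(P_S\|P_0)=\E_y\bigl|\tr[\tau_yO_S]\bigr|^2,\qquad y\sim P_0.
\end{equation}
Each $\Gamma_A$ is unitary, so $\sum_yT_y$ has unit diagonal. Hence $\E_y\tau_y$ has the same diagonal as $J_0$. In particular,
\begin{equation}\label{eq:moments}
\E_y\tr[\tau_y\mathsf N(\mathsf N-1)]\le(2mp)^2,\qquad
\E_y\bigl|\tr[\tau_y\mathsf E_{A,B}]\bigr|^2\le\min\{p_A,p_B\}.
\end{equation}
The second bound uses $|\tr[\tau X]|^2\le\tr[\tau X^\dagger X]$ with $X=\mathsf E_{A,B}$ and $X=\mathsf E_{B,A}$.

We also need two bounds that hold in every state $\tau$:
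\begin{equation}\label{eq:rdm}
\sum_{|S|=2}\sum_{A\subseteq S}\bigl|\tr[\tau\mathsf E_{A,S\setminus A}]\bigr|^2\le4m,\qquad
\sum_{|S|=4}\bigl|\tr[\tau\mathsf E_{\varnothing,S}]\bigr|^2\le C\tr[\tau\mathsf N(\mathsf N-1)].
\end{equation}
For the first, let $\alpha_i$ range over the $4m$ operators $\mathsf c_a,\mathsf c_a^\dagger$. By the anticommutation relations, the matrix $\tr[\tau\alpha_i^\dagger\alpha_j]$ lies between zero and the identity. Its squared entries thus sum to at most $4m$.

For the second, write $\mathsf c_S=\prod_{a\in S}\mathsf c_a$. Yang \cite{Yang}, using an argument of Bell \cite{Bell}, proved that in any state of $n$ fermions the matrix $\langle\mathsf c_S^\dagger\mathsf c_{S'}\rangle_{|S|=|S'|=4}$ has operator norm at most $Cn^2$, whatever the number of orbitals. An operator $W=\sum_Sz_S\mathsf c_S$ annihilates states with fewer than four particles, so $W^\dagger W\le C\|z\|_2^2\,\mathsf N(\mathsf N-1)$. Now choose $z_S=\overline{\tr[\tau\mathsf c_S]}$ and use $\|z\|_2^4=|\tr[\tau W]|^2\le\tr[\tau W^\dagger W]$.

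\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first treat one copy. In family (I), $\sqrt{p_Ap_{S\setminus A}}=\mathsf v$. So $O_S$ has four terms, with coefficients of modulus at most $\theta$. By \eqref{eq:chi2} and \eqref{eq:rdm},
\begin{equation}\label{eq:famI}
\E_S\,\chi^2(P_S\|P_0)\le4\theta^2\cdot\frac{4m}{\binom{2m}2}\le\frac{16\theta^2}m.
\end{equation}
In family (II), $\sqrt{p_Sp_\varnothing}=\mathsf v^2$. The two off-diagonal terms of $O_S$ are mutually adjoint and have coefficients of modulus at most $\theta/\mathsf v\le2\theta/p$. Also $p_A\ge p^4\ge\mathsf v^4$. Lemma~\ref{lem:delta}, \eqref{eq:moments} and \eqref{eq:rdm} give
\begin{equation}\label{eq:famII}
\E_S\,\chi^2(P_S\|P_0)\le C\,\frac{\theta^2}{p^2}\cdot\frac{(2mp)^2}{\binom{2m}4}+C\max_{S,A}\frac{|\Delta_{A,A}|^2}{p_A}
\le C\Bigl(\frac{\theta^2}{m^2}+\theta^4\Bigr).
\end{equation}
Both bounds hold for every $t$, $\varrho$ and measurement. Lemma~\ref{lem:testing} gives $N\ge cm\kappa_0^2$ for $k\ge2$, and also $N\ge c\min\{m^2\kappa_0^2,\kappa_0^4\}$ for $k\ge4$. Together these prove the one-copy claim.

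For two copies, mark the quantities of the second copy by primes; its evolution time may differ. Define $T_y$ on the tensor square of the operator space by letting $|X\rangle\otimes|X'\rangle$ stand for $XX'$. Then \eqref{eq:chi2} holds with $O_S$ replaced by
\[
O_S\otimes1+1\otimes O'_S+O_S\otimes O'_S,
\]
and $\E_y\tau_y$ has the diagonal of $J_0\otimes J'_0$. The first two terms obey \eqref{eq:famI} or \eqref{eq:famII}, by the same arguments applied to the marginals of $\tau_y$. For the third, the proof of \eqref{eq:moments} gives
\[
\E_y\bigl|\tr[\tau_y(\mathsf E_{A,B}\otimes\mathsf E_{A',B'})]\bigr|^2\le\min\{p_Ap'_{A'},\,p_Bp'_{B'}\}\le\sqrt{p_Ap_Bp'_{A'}p'_{B'}}.
\]
Its contribution is therefore at most
\[
C\Bigl(\sum_{A,B}\frac{|\Delta_{A,B}|^2}{\sqrt{p_Ap_B}}\Bigr)\Bigl(\sum_{A',B'}\frac{|\Delta'_{A',B'}|^2}{\sqrt{p'_{A'}p'_{B'}}}\Bigr)\le C\theta^4,
\]
by Lemma~\ref{lem:delta}. Use family (I) for $k=2,3$ and family (II) for $k\ge4$. Lemma~\ref{lem:testing} with $\beta=C(\theta^2m^{-q}+\theta^4)$ proves the two-copy claim.
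\end{proof}

\section{Technical access lemmas}

\subsection{Derivative recovery}

The following is a second-order version of the interpolation used in \cite{SF,MSR}.

\begin{lemma}\label{lem:derivative}
Let $0<\xi\le1$ and $1\le n\le C$. There are $\ell=\mathcal O_k(\log(2/\xi))$, times $t_0,\dots,t_\ell\in(0,1/(4k))$, and real weights with $\sum_i|\beta_{j,i}|\le C\ell^5$, such that
\[
\Bigl|g^{(j)}(0)-\sum_i\beta_{j,i}\,g(t_i)\Bigr|\le\xi\qquad(j=1,2)
\]
for every entire function $g$ with $|g^{(s)}(0)|\le\prod_{i<s}(n+ik)$ for all $s\ge0$. This includes every transfer curve $M_{D',D}$ with $D'$ even and $|\supp D'|\le n$.
\end{lemma}

\begin{proof}
If $X$ is even and supported away from $e$, then $\cL_e^\dagger(X)=0$. Otherwise, $\cL_e^\dagger$ preserves evenness and adds at most $k$ modes to the support. The terms that meet a set of $n'$ modes have total $2\to2$ norm at most $n'$. Expanding $(\cL^\dagger)^s(\Gamma_{D'})$ and applying Cauchy--Schwarz gives the derivative bound for transfer curves.

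Put $a=\lceil n/k\rceil$. On $[0,1/(4k)]$, the $s$th Taylor term of $g$ has modulus at most $4^{-s}\binom{a+s-1}s\le2^{a-s}$. The Taylor polynomial of degree $\ell\ge2$ thus has uniform error at most $2^{a-\ell}$.

Let the $t_i$ be the Chebyshev nodes of this interval, and let $\beta_{j,i}$ be the $j$th derivative at zero of the $i$th Lagrange polynomial. The rule is exact on polynomials of degree at most $\ell$. The Lebesgue constant is at most $\ell+1$, so the Markov brothers' inequality gives $\sum_i|\beta_{j,i}|\le(8k\ell^2)^j(\ell+1)$. The error is at most $C\ell^52^{-\ell}$, which is below $\xi$ for the stated $\ell$.
\end{proof}

\subsection{Clifford experiments within parity sectors}\label{app:clifford}

We prove the second claim of Theorem~\ref{thm:nonadaptive} by adapting the estimator of Chen and Yu \cite{ChenYu}. Identify each parity sector with $m-1$ qubits. Let $d_0=2^{m-1}$, and let $\Pi_\pm$ be the sector projectors.

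Choose a sector $s$ uniformly, and prepare a uniformly random stabilizer state $\psi$ in it. Evolve for time $t$ and measure the parity, with result $s'$. Then measure in a random Clifford basis of that sector, obtaining a rank-one projector $\varphi$. All these operations are even. For $S=A\sym B$ even and $A\cup B$ local, define
\[
\widehat\psi=(d_0+1)\psi-\Pi_s,\qquad
\widehat\varphi=(d_0+1)\varphi-\Pi_{s'},\qquad
X_{A,B}=d_0^{-1}\tr[\widehat\varphi\,\Gamma_B\widehat\psi\,\Gamma_A].
\]
Clifford shadows are unbiased, and their estimator for a Hermitian observable $O$ has variance at most $3\tr[O^2]$ \cite{HKP20}. Apply this within the sector $s'$. It gives $\E[\widehat\varphi\mid\psi]=e^{t\cL}(\psi)$ and, since $\|\widehat\psi\|_2^2\le2d_0^2$, also $\E|X_{A,B}|^2\le8$.

Stabilizer states form a $2$-design. Writing $\mathbb F_\pm$ for the swap of two copies of a sector, we get
\[
\E[\widehat\psi\otimes\psi]=\frac{\mathbb F_++\mathbb F_-}{2d_0}=\frac1{(2d_0)^2}\sum_{D\text{ even}}\Gamma_D\otimes\Gamma_D.
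\]
There are $2d_0^2$ even sets. With $D$ uniform among them,
\[
g(t):=\E X_{A,B}=\E_D\,2^{-m}\tr\bigl[\Gamma_B\Gamma_D\Gamma_A\,e^{t\cL}(\Gamma_D)\bigr].
\]
Equations~\eqref{eq:products} and~\eqref{eq:action}, and Lemma~\ref{lem:interpolation} with the single set $V=[2m]$, give
\[
g'(0)=\overline{\phi(A,B)}\;\E_D\bigl[(-1)^{|A\cap D|}f_S(D)\bigr]=\chi_{A,B}.
\]
Since $\|\cL\|_{2\to2}\le m$, Lemma~\ref{lem:derivative} applies to $t\mapsto g(t/m)$ with $n=1$. Put $\eta'=\eps/(4\sd)$. Median-of-means estimation at each grid time gives all entries of $x$ to accuracy $\eta'$, with probability at least $1-\delta$, from $\tO(m^2/\eta'^2)\log(m/\delta)$ samples.

Take real and Hermitian parts, and set the entries of modulus at most $2\eta'$ to zero. Where $x_v^{\rm big}\ne0$, the error is at most $3\eta'$. Elsewhere the error is at most $|x_v|$, and an entry survives only if $|x_v|>\eta'$. Hence $\|\widehat x-x\|_{\loc}\le3\sd\eta'+b\le\eps$ and $\deg\widehat x\le\sd+b/\eta'\le2\sd$. \qed

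\end{document}
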